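\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\KneserP}{\textsc{Kneser}}
\newcommand{\Agree}{\textsc{Agreeable-Set}}
\newcommand{\Elim}{\textsc{Eliminate}}
\newcommand{\PPA}{\mathsf{PPA}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{{\bf Tight Bounds for the Kneser Problem and\\ a Polynomial-Space Algorithm for Kneser Hypergraphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
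\maketitle

\begin{abstract}
In the $\KneserP$ problem, an oracle colors the $k$-subsets of $\{1,\ldots,n\}$ with $n-2k+1$ colors, and one has to find two disjoint sets of the same color. Such sets exist by a theorem of Lov\'asz, and Haviv showed that a randomized algorithm can find them in time $n^{O(1)} \cdot k^{O(k)}$. We prove that the optimal dependence on $k$ is $2^{\Theta(k)}$.

For the lower bound, we show that every randomized algorithm for the $\KneserP$ problem needs $2^{\Omega(\min(k,n-2k))}$ queries. For the upper bound, we give a deterministic algorithm that runs in time $n^{O(1)} \cdot 2^{O(k)}$ and uses only polynomial space. Within the same bounds, it solves the corresponding problem on $r$-uniform Kneser hypergraphs for every fixed prime power $r$. We also determine the query complexity of the $\KneserP$ problem up to a polynomial when $n-2k$ lies between a large constant and $k/\log k$.
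\end{abstract}

\section{Introduction}

For integers $n \geq 2k$, the Kneser graph $K(n,k)$ has a vertex for every $k$-subset of $[n]=\{1,\ldots,n\}$ and an edge for every pair of disjoint sets. Lov\'asz~\cite{Lov78} used the Borsuk--Ulam theorem to prove that its chromatic number is $n-2k+2$. More generally, for $r \geq 2$ and $n \geq rk$, the Kneser hypergraph $K^r(n,k)$ has the same vertices, and its hyperedges are the collections of $r$ pairwise disjoint sets. Alon, Frankl, and Lov\'asz~\cite{AFL86} proved that its chromatic number is $\lceil \frac{n-r(k-1)}{r-1} \rceil$.

These theorems give rise to total search problems. In the $\KneserP^r$ problem, we may query a coloring of the vertices of $K^r(n,k)$ that has one color fewer than the chromatic number, and we have to output a monochromatic hyperedge. The case $r=2$ is called the $\KneserP$ problem. Deng, Feng, and Kulkarni~\cite{DFK17} asked whether it is complete for the class $\PPA$, and Filos-Ratsikas, Hollender, Sotiraki, and Zampetakis~\cite{FHSZ21} asked about the complexity of the hypergraph version. For a prime $p$, the $\KneserP^p$ problem lies in the class $\PPA$-$p$~\cite{Hav24b}. Further motivation comes from resource allocation, since the $\Agree$ problem of Manurangsi and Suksompong~\cite{MS19} reduces to the $\KneserP$ problem.

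Haviv~\cite{Hav22a} proved that the $\KneserP$ problem is fixed-parameter tractable with respect to $k$, by a randomized algorithm with running time $n^{O(1)} \cdot k^{O(k)}$. The algorithm eliminates elements and colors in pairs until $O(k^4)$ elements remain, and then searches exhaustively. The journal version~\cite{Hav24a} lowers this number to $O(k^3)$ and also treats Schrijver graphs, which are certain induced subgraphs of Kneser graphs with the same chromatic number. To our knowledge, $n^{O(1)} \cdot k^{O(k)}$ is the best published running time. Proving unconditional query lower bounds for the $\KneserP$ problem was posed as an open question in~\cite{Hav22b}.

\subsection{Our Contribution}

We determine the optimal dependence on $k$ in the $\KneserP$ problem, up to the constant in the exponent. Our algorithm attains it without exponential memory, and it applies to hypergraphs as well.

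\begin{theorem}\label{thm:algo}
For every fixed prime power $r$, there exists a deterministic algorithm that solves the $\KneserP^r$ problem on $K^r(n,k)$, for all $n \geq rk$, in time $n^{O(1)} \cdot 2^{O(k)}$ and space $n^{O(1)}$.
\end{theorem}

For $r=2$, the next theorem shows that the factor $2^{O(k)}$ cannot be replaced by $2^{o(k)}$, even with randomness and unlimited computation between the queries.

\begin{theorem}\label{thm:lower}
There exist constants $\eps>0$ and $\mu_0$ such that the following holds whenever $\mu = \min(k,n-2k) \geq \mu_0$. For every randomized algorithm for the $\KneserP$ problem on $K(n,k)$ that makes at most $2^{\eps \mu}$ queries, there is a coloring on which it succeeds with probability at most $2^{-\eps \mu}$.
\end{theorem}

In particular, in the range $n \geq 3k$, the $\KneserP$ problem with oracle access can be solved in time polynomial in $n$ if and only if $k=O(\log n)$. Note that the algorithm in Theorem~\ref{thm:lower} may query any $k$-set and may return any monochromatic edge of $K(n,k)$. Thus a lower bound for a subgraph, such as the Schrijver graph, would not imply the theorem.

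When $d=n-2k$ is much smaller than $k$, a second algorithm of~\cite{Hav22a} searches the Schrijver graph exhaustively, in time polynomial in $\binom{k+d+1}{k} = (k/d)^{O(d)}$. We show that this is optimal up to a polynomial in most of that range.

\begin{theorem}\label{thm:few}
There exist constants $\eps>0$ and $\mu_0$ such that the following holds whenever $d=n-2k$ satisfies $\mu_0 \leq d \leq k/\log k$. For every randomized algorithm for the $\KneserP$ problem on $K(n,k)$ that makes at most $(k/d)^{\eps d}$ queries, there is a coloring on which it succeeds with probability at most $(k/d)^{-\eps d}$.
\end{theorem}

Theorem~\ref{thm:algo} also yields a deterministic polynomial-time algorithm for the $\Agree$ problem with $m$ items and at least $m-O(\log m)$ agents (see Corollary~\ref{cor:agree}).

Several questions remain open. Theorem~\ref{thm:algo} does not cover integers $r$ that are not prime powers, and our lower bounds concern only $r=2$. For $k/\log k < d < k$, the exponents of the upper and lower bounds may differ by a factor of $O(\log\log k)$. We have made no attempt to optimize the constants.

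\subsection{Proof Overview}

\paragraph{The algorithm.}
Consider the case $r=2$. Following~\cite{Hav22a}, we pair colors with elements. An element $z$ is a \emph{center} of a color if a random set that includes $z$ is likely to contain a vertex of that color. Every set of $\Theta(k)$ elements either contains a solution, or spans so many colors that it can be discarded, or includes a center. Hence, within any set of elements, we can pair all but $O(k)$ of them with colors.

We cannot simply remove the centers, because a color may also appear on vertices that avoid its center. Instead, we repeat the pairing inside each member $L$ of a universal family of sets of centers. For each $L$, all but $O(k)$ of its elements have their color reappear inside $L$, and these colors are then forbidden outside $L$. A topological lemma shows that a solution can be found by inspecting the short lists of remaining elements, a constant number of lists at a time. The lists can be recomputed when needed, so polynomial space suffices.

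\paragraph{The lower bound.}
We choose a long hidden list of random partitions of $[n]$ into small parts. A vertex $A$ selects a partition that it does not split evenly, and is colored by a part in which it has a majority. Two disjoint vertices that select the same partition get distinct colors. However, there are only enough colors for a constant number $s$ of partitions. So we keep $s$ palettes, called \emph{slots}, and require that adjacent vertices that use the same slot select the same partition.

If the parts have size about $b$, then a vertex can split about $b$ partitions evenly, whereas we can afford only a small multiple of $\sqrt{b}$ slots. The main step is to construct a selection rule that avoids many partitions using few slots, with parameters that do not depend on the length of the list. We obtain it from a map on an infinite-dimensional simplex that has no approximate fixed points. The rule fails only at the end of the list, and each query advances the algorithm by at most one step toward that end.

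\subsection{Outline}
Section~\ref{sec:pre} collects the tools that we use. Section~\ref{sec:algo} presents the algorithm and proves Theorem~\ref{thm:algo}. Section~\ref{sec:lower}, which can be read independently, proves Theorems~\ref{thm:lower} and~\ref{thm:few}. Section~\ref{sec:agree} gives the application to the $\Agree$ problem.

\section{Preliminaries}\label{sec:pre}

\subsection{Computational Model}
We work in the black-box model. An algorithm receives $n$ and $k$, and a query consists of a $k$-subset of $[n]$ and returns its color. The integer $r$ is fixed, and the constants in the asymptotic notation may depend on it. Logarithms are in base $2$.

\subsection{Kneser Hypergraphs}

A \emph{matching} is a collection of pairwise disjoint $k$-sets.

\begin{theorem}[\cite{AFL86}]\label{thm:AFL}
Let $r \geq 2$, $k,t \geq 1$, and $n > t(r-1)+r(k-1)$. Every coloring $c: \binom{[n]}{k} \to [t]$ has a monochromatic matching of size $r$.
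\end{theorem}

Given such a coloring and a set $P \subseteq [n]$, let $\nu_i(P)$ denote the largest size of a matching of color $i$ whose members are contained in $P$. The function $\nu_i$ is monotone, and it is superadditive on disjoint sets.

\begin{corollary}\label{cor:AFL}
If $\nu_i(P) \leq r-1$ for all $i \in [t]$, then $\sum_{i} \nu_i(P) \geq |P|-r(k-1)$.
\end{corollary}

\begin{proof}
For every $i$, add to $P$ a set of $r-1-\nu_i(P)$ new elements associated with $i$. Give every $k$-set that includes a new element the color associated with one such element. There is still no monochromatic matching of size $r$, so Theorem~\ref{thm:AFL} gives $|P|+t(r-1)-\sum_i \nu_i(P) \leq t(r-1)+r(k-1)$.
\end{proof}

\subsection{A Borsuk--Ulam Theorem for Prime Powers}

Let $\Sigma_{N,r}$ be the space of $N \times r$ matrices with non-negative entries that sum to $1$ and with at most one nonzero entry in each row. The symmetric group $S_r$ acts on $\Sigma_{N,r}$ by permuting the columns and on $\R^r$ by permuting the coordinates. A vector is \emph{constant} if all of its coordinates are equal. The following result underlies the topological Tverberg theorem. For $r=2$, it is the Borsuk--Ulam theorem.

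\begin{theorem}[\cite{Oza87,Vol96,Sar00}]\label{thm:BU}
Let $r$ be a prime power, let $N > h(r-1)$, and let $\Psi_1,\ldots,\Psi_h: \Sigma_{N,r} \to \R^r$ be continuous $S_r$-equivariant maps. Then there exists $x \in \Sigma_{N,r}$ for which each of the vectors $\Psi_1(x),\ldots,\Psi_h(x)$ is constant.
\end{theorem}

\subsection{Linearity Testing and Universal Families}

\begin{theorem}[\cite{BLR93}]\label{thm:BLR}
Let $f: G \to G'$ be a map between finite abelian groups. Suppose that for uniform and independent $g,g' \in G$, the probability that $f(g)+f(g') \neq f(g+g')$ is at most $\eps < 1/6$. Then $f$ agrees with some homomorphism on at least a $1-2\eps$ fraction of $G$.
\end{theorem}

A family $\calJ$ of subsets of $[t]$ is \emph{$h$-universal} if for all $I' \subseteq I \subseteq [t]$ with $|I| \leq h$, some $J \in \calJ$ satisfies $J \cap I = I'$. We use the powering construction of~\cite{AGHP92}.

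\begin{lemma}\label{lemma:universal}
An $h$-universal family of subsets of $[t]$ can be enumerated in time $t^{O(1)} \cdot 2^{O(h)}$ and space $(t+h)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\F$ be the smallest field of characteristic $2$ with more than $t2^h$ elements. It can be constructed within the stated bounds by exhaustive search. For every $\alpha \in \F$ and every $\F_2$-linear map $\varphi: \F \to \F_2$, list the set $\{ i \in [t] \mid \varphi(\alpha^i)=1\}$. If $|I| \leq h$, then the polynomials $\sum_{i \in I''} X^i$ with $\emptyset \neq I'' \subseteq I$ have at most $t2^h$ roots in total. So for some $\alpha$, the powers $\alpha^i$ with $i \in I$ are linearly independent over $\F_2$, and the values of $\varphi$ on them can be chosen freely.
\end{proof}

\section{A Polynomial-Space Algorithm for Kneser Hypergraphs}\label{sec:algo}

Throughout this section, $r$ is a prime power, $c: \binom{[n]}{k} \to [t]$ is a coloring, and
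\[ m = 12\, r^{r+4} \cdot k.\]
We first prove the combinatorial and topological lemmas needed for the analysis, and then describe the algorithm.

\subsection{Centers of Color Classes}

\begin{definition}\label{def:center}
Let $z \in P \subseteq [n]$. We say that $z$ is a \emph{center of the color $i$ in $P$} if, for a uniformly random map $g: P \to \Z_r$, the class $g^{-1}(g(z))$ contains a $k$-set of color $i$ with probability larger than $1-r^{-r}$.
\end{definition}

\begin{lemma}\label{lemma:matching}
Let $1 \leq j \leq r$, and let $z_1,\ldots,z_j$ be distinct centers of the color $i$ in sets $P_1,\ldots,P_j$, respectively. Then $\nu_i(P_1 \cup \cdots \cup P_j) \geq j$.
\end{lemma}

\begin{proof}
Pick a uniformly random map $g: P_1 \cup \cdots \cup P_j \to \Z_r$. The values $g(z_1),\ldots,g(z_j)$ are distinct with probability at least $r \cdot r^{-r}$. The probability that the class of some $z_l$ contains no set of color $i$ is smaller than $j \cdot r^{-r}$. Hence, for some $g$, there are $j$ distinct classes that contain sets of color $i$.
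\end{proof}

The next lemma finds a center in any set of size $m$ that spans few colors. Counting the colors that appear in random subsets is in the spirit of the work of Kiselev and Kupavskii~\cite{KK20} on trivial color classes.

\begin{lemma}\label{lemma:center}
Let $P \subseteq [n]$ be a set of size $m$ such that $\nu_i(P) \leq r-1$ for all $i$ and $\sum_i \nu_i(P) < m$. Then some color has a center in $P$.
\end{lemma}

\begin{proof}
Two maps $g,g': P \to \Z_r$ partition $P$ into $r^2$ cells $C_{a,b} = g^{-1}(a) \cap g'^{-1}(b)$. Say that a color $i$ is \emph{additive} for $(g,g')$ if $\sum_{a,b} \nu_i(C_{a,b}) = \nu_i(P)$. The left-hand side never exceeds the right-hand side. By Corollary~\ref{cor:AFL},
\[ \sum_i \sum_{a,b} \nu_i(C_{a,b}) \geq m-r^3k > \sum_i \nu_i(P) - r^3k,\]
so for every pair $(g,g')$, fewer than $r^3k$ colors are not additive. By the same corollary, more than $m/(2r)$ colors satisfy $\nu_i(P) \geq 1$. Hence one of these colors, say $i$, fails to be additive for a uniformly random pair with probability
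\[ \eps < 2r^4k/m = r^{-r}/6.\]

Write $\nu=\nu_i$, and define $f: \Z_r^P \to \Z_r$ by $f(g) = \sum_{a \in \Z_r} a \cdot \nu(g^{-1}(a))$. If $i$ is additive for $(g,g')$, then superadditivity implies that the value of $\nu$ on every union of cells is the sum of its values on those cells. In this case $f(g)+f(g')=f(g+g')$, and
\begin{equation}\label{eq:full}
\sum_{a \in \Z_r} \nu(g^{-1}(a)) = \nu(P).
\end{equation}
Let $\ell$ be the homomorphism given by Theorem~\ref{thm:BLR}. Call $g$ \emph{good} if it satisfies~\eqref{eq:full} and $f(g)=\ell(g)$. A random $g$ is good with probability at least $1-3\eps > 1/2$.

Let $\mathbf{1}$ be the all-ones map. For some $g$, both $g$ and $g+\mathbf{1}$ are good, and thus $\ell(\mathbf{1}) = f(g+\mathbf{1})-f(g) = \nu(P)$ in $\Z_r$. This is nonzero, because $1 \leq \nu(P) \leq r-1$. So there is an element $z \in P$ whose indicator $\mathbf{1}_z$ satisfies $\ell(\mathbf{1}_z) \neq 0$.

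With probability at least $1-6\eps > 1-r^{-r}$, both $g$ and $g+\mathbf{1}_z$ are good. We claim that in this event $\nu(g^{-1}(g(z))) \geq 1$. Otherwise, moving $z$ to the next class decreases the value of $\nu$ on no class. Since both maps satisfy~\eqref{eq:full}, no value changes at all. This gives $f(g+\mathbf{1}_z)=f(g)$, contradicting $\ell(\mathbf{1}_z) \neq 0$. Hence $z$ is a center of $i$ in $P$.
\end{proof}

\subsection{A Topological Lemma}

The algorithm associates with each color $i$ a block $Z_i$ of elements. For $I \subseteq [t]$, we write $Z(I) = \bigcup_{i \in I} Z_i$. In the following lemma, $\calD$ represents the collections of blocks that the algorithm searches. The proof uses the deleted join, as in Sarkaria's approach to Kneser hypergraphs~\cite{Sar90}, together with a cutoff that makes the map depend only on the colors of the searched sets.

\begin{lemma}\label{lemma:topo}
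Let $U,Z_1,\ldots,Z_t$ be pairwise disjoint subsets of $[n]$ with $|U| > r(k-1)$ and $|Z_i| \leq r-1$ for all $i$. Let $\calD$ be a non-empty family of subsets of $[t]$ that is closed under taking subsets. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item There exist $I \in \calD$ and a color $i$ such that $\nu_i(U \cup Z(I)) > |Z_i|$.
\item There exist $I \in \calD$, a color $j$ with $I \cup \{j\} \notin \calD$, and sets $X_1,\ldots,X_r \subseteq U \cup Z(I)$ such that for every $i \in I \cup \{j\}$, some $X_a$ is disjoint from $Z_i$ and contains a $k$-set of color $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $W = U \cup Z([t])$ and $b=r(k-1)$. Add to $W$ disjoint sets $D_1,\ldots,D_t,E$ of new elements, where $|D_i| = r-1-|Z_i|$ and $|E|=(r-2)b$. The resulting set has size $N > (t+b)(r-1)$. We use its elements, in some fixed order, to index the rows of the matrices $x \in \Sigma_{N,r}$, and we define $t+b$ continuous equivariant maps to $\R^r$.

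The first $t$ maps correspond to the colors. Let $\mu_i(x)$ be the sum of the entries of $x$ in the rows of $Z_i$, and let
\[ \tau(x) = \max_{I \subseteq [t],\, I \notin \calD}\ \min_{i \in I}\ \mu_i(x),\]
where $\tau(x)=0$ if $\calD$ includes all subsets of $[t]$. For $i \in [t]$ and $a \in [r]$, define
\[ \Psi_i(x)_a = \tau(x) \sum_{w \in Z_i} x_{w,a} + \sum_{w \in D_i} x_{w,a} + \sum_{A \in \binom{W}{k}:\, c(A)=i}\ \prod_{w \in A} \max(x_{w,a}-\tau(x),0).\]

The other $b$ maps force $x$ to have many nonzero rows. For $1 \leq l \leq (r-1)b$, let $\alpha_l(x) \geq 0$ be the difference between the $l$th and the $(l+1)$th largest row sums of $x$. If $\alpha_l(x)>0$, then the $l$ heaviest rows are well defined and nonzero. In this case, take the first of them in the fixed order, and let $v_l(x) \in \R^r$ be that row, rescaled to have sum $\alpha_l(x)$. If $\alpha_l(x)=0$, let $v_l(x)=0$. The map $v_l$ is equivariant. It is continuous, because the position of its nonzero coordinate is locally constant where $\alpha_l>0$. Split the maps $v_l$ into $b$ groups of size $r-1$, and take the sum of each group.

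By Theorem~\ref{thm:BU}, there is a point $x$ at which all $t+b$ vectors are constant. The sum of a group has at most $r-1$ nonzero coordinates, so it must vanish. Therefore $\alpha_l(x)=0$ for all $l$, that is, the $(r-1)b+1$ largest row sums are equal and thus positive. It follows that $x$ has more than $b$ nonzero rows outside $E$. Put
\[ \tau = \tau(x), \qquad I_0 = \{ i \mid \mu_i(x) > \tau\}, \qquad X_a = \{ w \in W \mid x_{w,a} > \tau\}.\]
The definition of $\tau$ implies that $I_0 \in \calD$. The sets $X_1,\ldots,X_r$ are pairwise disjoint and are contained in $U \cup Z(I_0)$. The last sum in $\Psi_i(x)_a$ is positive exactly when $X_a$ contains a set of color $i$.

Suppose first that $\tau=0$. Then either some row of some $D_i$ is nonzero, or $\sum_a |X_a| > r(k-1)$ and some $X_a$ contains a $k$-set. In both cases, some vector $\Psi_i(x)$ is nonzero, so all of its coordinates are positive. The rows of $D_i$ contribute to at most $r-1-|Z_i|$ coordinates. Hence at least $|Z_i|+1$ of the sets $X_a$ contain a set of color $i$, and (a) holds.

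Suppose now that $\tau>0$. Then $I_1 = \{ i \mid \mu_i(x) \geq \tau\}$ is not in $\calD$. Adding the members of $I_1$ to $I_0$ one at a time, we find $I \in \calD$ and $j$ with $I_0 \subseteq I \subset I \cup \{j\} \subseteq I_1$ and $I \cup \{j\} \notin \calD$. For every $i \in I_1$ we have $\tau \cdot \mu_i(x)>0$, so all the coordinates of $\Psi_i(x)$ are positive. Since $|Z_i \cup D_i| = r-1$, some column $a$ vanishes on all the rows of $Z_i \cup D_i$. The set $X_a$ is then disjoint from $Z_i$ and contains a set of color $i$, so (b) holds.
\end{proof}

\subsection{The Element Elimination Procedure}

From now on, $c$ is an instance of the $\KneserP^r$ problem. Thus $u = n-t(r-1)$ satisfies $r(k-1) < u < rk$. The algorithm maintains a set $W \subseteq [n]$ and, for every color $i$, a \emph{budget} $s_i \in \{0,\ldots,r-1\}$, with two invariants:
\begin{itemize}
\item $|W| = u+\sum_i s_i$.
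\item For every $i$, the algorithm stores a matching of color $i$ and size $r-1-s_i$ whose members are disjoint from $W$.
\end{itemize}
Initially, $W=[n]$ and $s_i=r-1$ for all $i$.

To \emph{inspect} a set $P \subseteq W$ is to check by exhaustive search whether $\nu_i(P) > s_i$ for some $i$. If so, the algorithm combines $s_i+1$ disjoint sets of color $i$ in $P$ with the stored matching, returns the resulting monochromatic hyperedge, and halts.

For a set $L \subseteq W$, the procedure $\Elim(L)$ starts with $L'=L$ and repeats the following steps as long as $|L'| \geq m$.
\begin{enumerate}
\item Let $P$ consist of the $m$ smallest elements of $L'$, and inspect $P$.
\item If $\sum_i \nu_i(P) \geq m$, choose integers $0 \leq a_i \leq \nu_i(P)$ with $\sum_i a_i = m$. For every $i$, add $a_i$ disjoint sets of color $i$ in $P$ to the stored matching, and decrease $s_i$ by $a_i$. Remove $P$ from $W$, and \emph{restart} the entire algorithm with the new $W$, budgets, and stored matchings.
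\item Otherwise, find the lexicographically first pair $(z,i)$ such that $z$ is a center of $i$ in $P$. Record $z$ as a center of $i$ with \emph{certificate} $P$, and remove $z$ from $L'$.
\end{enumerate}
If the inspection does not halt, then $\nu_i(P) \leq s_i \leq r-1$ for all $i$. So the second step preserves the invariants, and the pair in the third step exists by Lemma~\ref{lemma:center}. If the procedure neither halts nor restarts the algorithm, then it records more than $|L|-m$ distinct elements of $L$, each for one color and with a certificate contained in $L$.

Whenever we hold $s_i+1$ distinct centers of a color $i$ with certificates in $W$, inspecting the union of these certificates yields a solution, by Lemma~\ref{lemma:matching}. We refer to this situation as an \emph{overflow}.

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Let $\calJ$ be the $2rm$-universal family of subsets of $[t]$ given by Lemma~\ref{lemma:universal}. The algorithm has three phases.

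\emph{Phase 1.} Run $\Elim(W)$, and let $Z_i^0$ be the set of recorded centers of the color $i$. If $|Z_i^0| > s_i$ for some $i$, halt by an overflow. Otherwise, use the unrecorded elements to extend the sets $Z_i^0$ to pairwise disjoint blocks $Z_i \subseteq W$ with $|Z_i|=s_i$. Let $U$ be the set of the $u$ remaining elements of $W$. Fewer than $m$ elements are unrecorded, so
\begin{equation}\label{eq:missing}
\sum_i (s_i-|Z_i^0|) < m.
\end{equation}

\emph{Phase 2.} For every $J \in \calJ$, run $\Elim(Z(J))$. Let $Z_i^J$ be the set of centers of the color $i$ recorded in this run, and let $Q(J,i) \subseteq Z(J)$ be the union of their certificates. If $|Z_i^0 \cup Z_i^J| > s_i$ for some $i$, halt by an overflow. Otherwise, define
\[ B(J) = \{ i \in J \mid |Z_i^J| < s_i\}.\]

\emph{Phase 3.} For all $J_0,J_1,\ldots,J_r \in \calJ$ and every color $i$, inspect the set
\begin{equation}\label{eq:inspect}
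U \cup Z\big(B(J_1) \cup \cdots \cup B(J_r)\big) \cup Q(J_0,i).
\end{equation}

We first show that $|B(J)| < 2m$. For $i \notin J$, the sets $Z_i^J \subseteq Z(J)$ and $Z_i^0 \subseteq Z_i$ are disjoint, so $|Z_i^J| \leq s_i-|Z_i^0|$. By~\eqref{eq:missing}, these colors account for fewer than $m$ of the centers recorded by $\Elim(Z(J))$. This run records more than $\sum_{i \in J} s_i - m$ centers in total. Hence $\sum_{i \in J}(s_i-|Z_i^J|) < 2m$. All the terms are non-negative, so the bound follows.

We next show that if Phase 3 is reached, then one of its inspections succeeds. Apply Lemma~\ref{lemma:topo} to the family $\calD$ of all subsets of the sets $B(J_1) \cup \cdots \cup B(J_r)$ with $J_1,\ldots,J_r \in \calJ$. In case (a) we are done. In case (b), put $I' = I \cup \{j\}$, and note that $|I'| \leq 2rm$. By universality, for every $a \in [r]$ there exists $J'_a \in \calJ$ with
\[ J'_a \cap I' = \{ i \in I' \mid Z_i \cap X_a = \emptyset\}.\]
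Since $X_a \subseteq U \cup Z(I)$, the sets $Z(J'_a)$ and $X_a$ are disjoint. Since $I' \notin \calD$, some color $i \in I'$ lies outside $B(J'_1) \cup \cdots \cup B(J'_r)$. Choose $a$ such that $X_a$ is disjoint from $Z_i$ and contains a set $A$ of color $i$. Then $i \in J'_a \setminus B(J'_a)$, so Lemma~\ref{lemma:matching} gives $\nu_i(Q(J'_a,i)) \geq s_i$. The set $A$ is disjoint from $Q(J'_a,i)$, and therefore
\[ \nu_i\big(U \cup Z(I) \cup Q(J'_a,i)\big) > s_i.\]
As $I \in \calD$, the set on the left is contained in one of the sets~\eqref{eq:inspect}, as required.

It remains to bound the time and space. Every restart removes $m$ elements from $W$, so there are at most $n$ restarts. Each run of $\Elim$ has at most $n$ iterations. Every inspected set has size at most $rk+2r^2m+rm = O(k)$. On a set of this size, the values $\nu_i$, truncated at $r$, can be computed by enumerating tuples of at most $r$ subsets. Definition~\ref{def:center} can be tested by enumerating the $r^m$ maps $g$. Both tasks take time $n^{O(1)} \cdot 2^{O(k)}$ and polynomial space. The number of iterations of Phase 3 is $t \cdot |\calJ|^{r+1} \leq n^{O(1)} \cdot 2^{O(k)}$.

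Finally, the results of Phase 2 are not stored. Since $\Elim$ is deterministic, each iteration of Phase 3 can recompute the $r+1$ runs that it needs. So the total time is $n^{O(1)} \cdot 2^{O(k)}$ and the total space is $n^{O(1)}$.
\end{proof}

\section{Lower Bounds for the Kneser Problem}\label{sec:lower}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:few}. We define selectors, show that they yield hard colorings, and then construct them.

\subsection{From Selectors to Colorings}

\begin{definition}\label{def:selector}
Let $R,s,H,T$ be positive integers, and let $\emptyset = V_0 \subseteq V_1 \subseteq \cdots \subseteq V_T = V$ be finite sets. A \emph{load} is a function $\theta: V \to [0,\infty)$ whose support is contained in $V_{T-1}$ and has fewer than $R$ elements. An \emph{$(R,s,H)$-selector} of depth $T$ and size $|V|$ assigns to every load $\theta$ a \emph{label} $a(\theta) \in V$ and a \emph{slot} $q(\theta) \in [s]$, such that for all loads $\theta,\theta'$ and all $j \in [T]$:
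\begin{enumerate}[(S1)]
\item $\theta(a(\theta)) < H$.
\item If $\|\theta-\theta'\|_\infty \leq 1$ and $q(\theta)=q(\theta')$, then $a(\theta)=a(\theta')$.
\item If $\supp(\theta) \subseteq V_{j-1}$, then $a(\theta) \in V_j$.
\end{enumerate}
\end{definition}

In the following proof, random objects are revealed to the algorithm one level at a time. This type of argument goes back to Nemirovski~\cite{Nem94}.

\begin{proposition}\label{prop:hard}
Suppose that there exists an $(R,s,H)$-selector of depth $T \geq 2$ on a set $V$. Let $m \geq 1$ be an integer, let $b > 10^4s^2H^2$ be an even integer, and put $p = (10^4 s^2H^2/b)^{m/4}$. If $k \geq bm/2$ and $n-2k \geq 2sm$, then for every randomized algorithm for the $\KneserP$ problem on $K(n,k)$ with at most $T-2$ queries, there is a coloring on which it succeeds with probability at most
\[ T \cdot |V| \cdot p + 2^{bm} \binom{|V|}{R} p^R.\]
\end{proposition}

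\begin{proof}
Put $n_0=bm$, $d_0=2sm$, and $k_0=(n_0-d_0)/2$. We first observe that it suffices to prove the bound for colorings of $K(n_0,k_0)$ with $d_0$ colors. Split $[n] \setminus [n_0]$ into a set $S$ of size $n-2k-d_0$ and a set $M$ of size $2(k-k_0)$. Color a $k$-set that meets $S$ by its first element in $S$. Among the other $k$-sets, give one additional color to those that include more than half of $M$. Every remaining $k$-set has at least $k_0$ elements in $[n_0]$, and it inherits the color of the first $k_0$ of them. This uses $n-2k+1$ colors, each query costs at most one query to the original coloring, and every monochromatic edge yields one in $K(n_0,k_0)$.

\emph{The coloring.} Split $[n_0]$ into groups $G_1,\ldots,G_m$ of size $b$. Choose independent uniform signs $\sigma_{a,w} \in \{\pm 1\}$ for $a \in V$ and $w \in [n_0]$. The signs of a label $a$ split every group into two \emph{parts}, so they define $2m$ parts, indexed by $[m] \times \{\pm 1\}$. For a $k_0$-set $A$, let $x^A \in \{\pm 1\}^{n_0}$ be the vector that equals $1$ exactly on $A$, and define
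\[ D_a(A) = \sum_{l=1}^{m} \Big| \sum_{w \in G_l} \sigma_{a,w} x^A_w \Big|, \qquad \theta_A(a) = \max\Big(0,\ H-\frac{D_a(A)-d_0}{2d_0}\Big).\]
The coordinates of $x^A$ sum to $-d_0$. So if the sum of $x^A$ over every part of $a$ is non-positive, then $D_a(A) \leq d_0$ and $\theta_A(a) \geq H$. In other words, $\theta_A(a)<H$ implies that $A$ includes a strict majority of some part of $a$.

If $\theta_A$ is a load, color $A$ by the slot $q(\theta_A)$ together with the index of the first part of the label $a(\theta_A)$ in which $A$ has a strict majority. Such a part exists by (S1). There are $2sm=d_0$ possible colors. If $\theta_A$ is not a load, give $A$ a fixed one of them, called the default color.

Suppose that $A$ and $B$ are disjoint and that $\theta_A$ and $\theta_B$ are loads. For every $a$ we have $|D_a(A)-D_a(B)| \leq \|x^A+x^B\|_1 = 2d_0$, so $\|\theta_A-\theta_B\|_\infty \leq 1$. If $A$ and $B$ had the same color, then by (S2) they would have the same label, and both would include a strict majority of the same part. This is impossible. Hence every monochromatic edge has an endpoint $A$ for which $\theta_A$ is not a load.

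\emph{The supports.} Fix $A$ and $a$. If $\theta_A(a)>0$, then $D_a(A) < (2H+1)d_0 \leq 6sHm$, so at least $m/2$ of the $m$ terms of $D_a(A)$ are at most $12sH$. These terms are independent. A sum of $b$ uniform signs is even and takes any given value with probability at most $1/\sqrt{b}$. So each term is at most $12sH$ with probability at most $13sH/\sqrt{b}$, and
\[ \Pr[\theta_A(a)>0] \leq 2^m \big(13sH/\sqrt{b}\big)^{m/2} \leq p.\]
For a fixed $A$, these events are independent over the labels $a$. By the union bound, except with probability $2^{bm}\binom{|V|}{R}p^R$, every $\theta_A$ has a support of size smaller than $R$.

\emph{The queries.} By averaging, it suffices to bound the success probability of a deterministic algorithm on this random coloring. We may assume that it makes exactly $T$ queries, the last two of which form its output. For $j \in [T]$, let $\theta_A^j$ agree with $\theta_A$ on $V_{j-1}$ and vanish elsewhere. Let $c_j$ be the coloring defined as above with $\theta_A^j$ in place of $\theta_A$, where the default color is also used if the selected label has no suitable part. By (S3), $c_j$ depends only on the signs of the labels in $V_j$.

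Consider the run in which the $j$th query $A_j$ is answered by $c_j(A_j)$. The set $A_j$ depends only on the signs of the labels in $V_{j-1}$, so $\theta_{A_j} \neq \theta^j_{A_j}$ with probability at most $|V| \cdot p$. Suppose that none of these $T$ events occurs and that all the supports have size smaller than $R$. Then the run coincides with the run on the true coloring, and every $\theta_{A_j}$ is a load. In particular, the output is not a monochromatic edge.
\end{proof}

\subsection{Selectors with Constant Parameters}

For Theorem~\ref{thm:lower}, we need selectors of every depth $T$ and of size polynomial in $T$, where $R,s,H$ do not depend on $T$ and $R$ is much larger than $s^2H^2$.

Let $\Delta$ be the set of finitely supported probability distributions on $\{0,1,2,\ldots\}$, with the total variation distance $\dist$. Let $\delta_j$ denote the point mass at $j$. For a real number $z$, write $\langle z \rangle = \min(1,\max(0,z))$.

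Lipschitz maps without approximate fixed points exist on all convex subsets of normed spaces that are not totally bounded~\cite{LS85}. We need a map of this kind with control on the supports. Our construction follows the idea of Hirsch, Papadimitriou, and Vavasis~\cite{HPV89}: points on a path move forward, while points slightly away from it move backward.

\begin{lemma}\label{lemma:F}
There exists a uniformly continuous map $F: \Delta \to \Delta$ such that for every $y \in \Delta$,
\[ \dist(F(y),y) \geq \tfrac{1}{20}, \qquad |\supp F(y)| \leq 3, \qquad \max \supp F(y) \leq \max \supp y + 3.\]
\end{lemma}

\begin{proof}
Define a path $\gamma: \R \to \Delta$ by $\gamma(z)=\delta_0$ for $z \leq 0$, and $\gamma(j+\alpha) = (1-\alpha)\delta_j+\alpha\delta_{j+1}$ for integers $j \geq 0$ and $\alpha \in [0,1]$. For $y \in \Delta$, put
\[ \kappa(y) = \max_{j \geq 0} y(\{j,j+1\}), \qquad \pi(y) = \sum_{l \geq 1} \big\langle 2y([l,\infty))-\tfrac12 \big\rangle.\]
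Observe that
\begin{equation}\label{eq:position}
y(\{j,j+1\}) \geq \tfrac34 \quad \Longrightarrow \quad \pi(y) = j+\big\langle 2y([j+1,\infty))-\tfrac12 \big\rangle \in [j,j+1].
\end{equation}
With $\lambda = \langle 10\kappa(y)-8 \rangle$ and $\xi = 4\langle 20\kappa(y)-18 \rangle-2$, define
\[ F(y) = \lambda \cdot \gamma(\pi(y)+\xi)+(1-\lambda) \cdot \delta_0.\]
If $\kappa(y) \leq 0.8$, then $F(y)=\delta_0$. Otherwise, \eqref{eq:position} applies to an index $j$ that attains $\kappa(y)$. This gives both claims on the support.

For uniform continuity, note that $\gamma$ and $\kappa$ are $1$-Lipschitz, and let $\dist(y,y') \leq 0.05$. If $\kappa(y)$ and $\kappa(y')$ are both at most $0.8$, then $F(y)=F(y')$. Otherwise, \eqref{eq:position} applies to $y$ and $y'$ with the same $j$, so $|\pi(y)-\pi(y')| \leq 2\dist(y,y')$. Thus $\dist(F(y),F(y')) = O(\dist(y,y'))$ in both cases.

Finally, let $j$ attain $\kappa(y)$. If $\kappa(y) \geq 0.95$, then $F(y)=\gamma(\pi(y)+2)$ is supported on $\{j+2,j+3\}$. If $0.8<\kappa(y)<0.9$ and $j \geq 1$, then $\xi=-2$ and $F(y)$ is supported on $\{0,\ldots,j-1\}$. In both cases, $\dist(F(y),y) \geq 0.8$. In all the other cases, $\kappa(y)<0.95$ and $F(y)$ lies on the path $\gamma$. Then $\kappa(F(y))=1$, so $\dist(F(y),y) \geq 0.05$.
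\end{proof}

We now apply $F$ repeatedly. Each application moves the label away from a constant fraction of the load, at the cost of two additional slots.

\begin{lemma}\label{lemma:base}
For every integer $R \geq 2$ there exist integers $H$ and $g$ such that for every $T$, there is an $(R,\,2\lceil 40 \ln R \rceil+1,\,H)$-selector of depth $T$ and size at most $(T+1)^g$.
\end{lemma}

\begin{proof}
Put $L=\lceil 40 \ln R \rceil$ and $s=2L+1$. For $j \in [T]$, let $V_j$ consist of the tuples $v=(v_1,\ldots,v_L)$ of distributions on $\{0,\ldots,3j\}$, each having at most three atoms whose masses are multiples of $1/120$. Then $|V| \leq (121(3T+1))^{3L} \leq (T+1)^g$ for some $g$ that depends only on $R$.

\emph{Moving away from the load.} Let $w$ be a load with values in $[0,1]$, and put $M_l = R \cdot (39/40)^{l-1}$. Starting with $w_1=w$, define for $l=1,\ldots,L$,
\[ z_l = \delta_0+\frac{1}{M_l}\sum_{v \in V} w_l(v)(v_l-\delta_0), \qquad y_l = F(z_l), \qquad w_{l+1}(v) = w_l(v) \cdot \langle 2-80\dist(v_l,y_l) \rangle.\]
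We claim that $\sum_v w_l(v) \leq M_l$ for all $l \leq L+1$, which also shows that $z_l \in \Delta$. This is clear for $l=1$. Assume it for $l$, and write $\sum_v w_{l+1}(v) = \alpha M_l$. We have $w_{l+1} \leq w_l$, and $w_{l+1}(v)>0$ only if $\dist(v_l,y_l)<1/40$. So $z_l$ is a convex combination of distributions, in which a total weight of at least $\alpha$ lies within distance $1/40$ of $y_l$. By Lemma~\ref{lemma:F},
\[ \tfrac{1}{20} \leq \dist(z_l,y_l) \leq \tfrac{1}{40}+(1-\alpha),\]
so $\alpha \leq 39/40$, as claimed. Since $M_{L+1} < Re^{-L/40} \leq 1$, it follows that for every $v \in V$,
\begin{equation}\label{eq:avoid}
\dist(v_l,y_l) \leq \tfrac{1}{80} \text{ for all } l \in [L] \quad \Longrightarrow \quad w(v) = w_{L+1}(v) < 1.
\end{equation}

\emph{Rounding.} For $q \in [s]$, the \emph{$q$-rounding} of $y_l$ is obtained by replacing every value $C$ of its cumulative distribution function with $\frac{1}{120}\lfloor 120C+\frac{q}{s+1} \rfloor$. This creates no new atoms, and it changes the mass of each of the at most three atoms by less than $1/120$. So the rounding is within distance $1/80$ of $y_l$.

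Put $\eta = 1/(2s+2)$. Say that a value $C$ \emph{excludes} $q$ if $120C+\frac{q}{s+1}$ is at distance less than $\eta$ from an integer. The values $0$ and $1$ exclude no $q \in [s]$, and any other value excludes at most one. The cumulative distribution functions of $y_1,\ldots,y_L$ take at most $2L<s$ values besides $0$ and $1$. Let the slot of $w$ be the first $q$ excluded by none of them, and let the label of $w$ be the tuple of the $q$-roundings of $y_1,\ldots,y_L$.

\emph{The choice of $H$.} We use the supremum norm on loads. Two loads differ in fewer than $2R$ places, so $z_l$ is a Lipschitz function of $w_l$, with a constant that depends only on $R$. Moreover, $F$ is uniformly continuous, and $w_{l+1}$ is a Lipschitz function of $(w_l,y_l)$. By induction, every $y_l$ is a uniformly continuous function of $w$, with a modulus of continuity that depends on $R$ but not on $T$. Choose an integer $H$, depending only on $R$, such that $\|w-w'\|_\infty \leq 1/H$ implies $\dist(y_l,y'_l) < \eta/120$ for all $l$.

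Assign to a load $\theta$ the slot and the label of $w=\min(\theta/H,1)$. Property (S1) follows from~\eqref{eq:avoid}. For (S2), if $\|\theta-\theta'\|_\infty \leq 1$, then the cumulative distribution functions of $y_l$ and $y'_l$ differ everywhere by less than $\eta/120$. The common slot $q$ is not excluded, so their $q$-roundings coincide. For (S3), if $\supp(\theta) \subseteq V_{j-1}$, then every $z_l$ is supported on $\{0,\ldots,3j-3\}$. Hence $y_l$ and its rounding are supported on $\{0,\ldots,3j\}$.
\end{proof}

In Lemma~\ref{lemma:base} the number of slots is small, but $H$ may be much larger than $R$. We correct this using a product under which the parameter $H$ is additive.

\begin{lemma}\label{lemma:product}
Given an $(R_1,s_1,H_1)$-selector on $V^1$ and an $(R_2,s_2,H_2)$-selector on $V^2$, both of depth $T$, there is an $(R_1R_2,\,s_1s_2,\,H_1+H_2)$-selector of depth $T$ on $V^1 \times V^2$.
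\end{lemma}

\begin{proof}
Put $V_j = V^1_j \times V^2_j$, and let $\theta$ be a load. For $v \in V^1$, let $\theta^1(v)$ be the $R_2$th largest value of $\theta(v,\cdot)$, or $0$ if $|V^2|<R_2$. Since $|\supp(\theta)|<R_1R_2$, the function $\theta^1$ is a load for the first selector. Let $a_1$ and $q_1$ be its label and slot. As $\theta^1(a_1)<H_1$, the function $\theta^2 = \max(\theta(a_1,\cdot)-H_1,0)$ is a load for the second selector. Let $a_2$ and $q_2$ be its label and slot. Assign to $\theta$ the label $(a_1,a_2)$ and the slot $(q_1,q_2)$.

Property (S1) holds because $\theta(a_1,a_2) \leq H_1+\theta^2(a_2) < H_1+H_2$. For (S2), the map $\theta \mapsto \theta^1$ is $1$-Lipschitz, so two loads at distance at most $1$ with the same slot have the same $a_1$. For a fixed $a_1$, the map $\theta \mapsto \theta^2$ is $1$-Lipschitz too, so they have the same $a_2$. Property (S3) holds because the supports of $\theta^1$ and $\theta^2$ are contained in the projections of $\supp(\theta)$.
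\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $R_0$ so large that $s_0 = 2\lceil 40 \ln R_0 \rceil+1$ satisfies $s_0^2<R_0$, and let $H_0$ be given by Lemma~\ref{lemma:base}. By Lemma~\ref{lemma:product}, the product of $h$ copies of this selector has parameters $(R,s,H) = (R_0^h,s_0^h,hH_0)$. Fix $h$ so large that $R \geq 10^6s^2H^2$. We obtain absolute constants $R,s,H,g$ such that for every $T$ there is an $(R,s,H)$-selector of depth $T$ and size at most $(T+1)^g$.

Apply Proposition~\ref{prop:hard} with
\[ b = 16 \cdot 10^4s^2H^2, \qquad m=\lfloor \mu/b \rfloor, \qquad T = \lfloor 2^{m/(4g)} \rfloor-1.\]
Its conditions hold for all sufficiently large $\mu$, because $2sm \leq bm \leq \min(k,n-2k)$. Here $p=2^{-m}$, both $T$ and $|V|$ are at most $2^{m/4}$, and $R \geq 4b$. So for every algorithm with at most $T-2 = 2^{\Omega(\mu)}$ queries, there is a coloring on which it succeeds with probability at most $2^{-m/2}+2^{bm-3mR/4} = 2^{-\Omega(\mu)}$.
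\end{proof}

\subsection{Colorings with Few Colors}

For Theorem~\ref{thm:few}, we need a selector with no restriction on the size of the support, but $H$ may grow slowly with $T$. The recursion below resembles the color reduction technique of Cole and Vishkin~\cite{CV86}.

\begin{lemma}\label{lemma:order}
For all sufficiently large $T$, there is a $(T+1,54,H)$-selector of depth $T$ and size $T$ with $H=O(\log\log\log T)$.
\end{lemma}

\begin{proof}
A \emph{profile} of length $T$ is a non-increasing function $f:\{0,\ldots,T\} \to [0,1]$ with $f(0)=1$ and $f(T)=0$. It places mass $f(j-1)-f(j)$ on each $j \in [T]$. Call $j$ \emph{admissible} if $f(j-1)>0$ and $f(j)<1$, that is, if both $[1,j]$ and $[j,T]$ have positive mass. An \emph{$(s,H)$-rule} assigns to every profile an admissible point and a slot in $[s]$, such that profiles at supremum distance at most $1/H$ with the same slot get the same point. Padding profiles with zeros shows that a rule for one length also serves all smaller lengths.

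There is a $(2,T)$-rule for length $T$: choose $j = \lceil \sum_{l=0}^T f(l) \rceil$, and use its parity as the slot. This point is admissible, since $f(j-1)=0$ would make the sum at most $j-1$, and $f(j)=1$ would make it at least $j+1$. For profiles at distance at most $1/T$, the chosen points differ by at most $1$.

We claim that an $(s,H)$-rule for length $L+1$ yields a $(3s,8H)$-rule for length $2^L$. For $0 \leq l \leq L$, split $[2^L]$ into $2^l$ intervals of equal length, and let $\kappa_l$ be the largest mass of one of them. Put $f^*(l) = \langle 4\kappa_l-3 \rangle$ and $f^*(L+1)=0$. Then $f^*$ is a profile, and the map $f \mapsto f^*$ is $8$-Lipschitz. Let $l$ be the point assigned to $f^*$. Since $l$ is admissible, some interval $I$ of level $l-1$ has mass larger than $3/4$, and either $I$ is a singleton or both of its halves have mass smaller than $1$.

If $I$ is a singleton or has mass smaller than $1$, then its first or last point is admissible for $f$. Otherwise, the last point of its first half is admissible. Choose an admissible point among these three options, and append the chosen option to the slot of $f^*$. Two profiles at distance at most $1/(8H)$ with the same slot have the same $l$. They also have the same $I$, because the masses that they give an interval differ by at most $1/4$. So they get the same point, which proves the claim.

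Three applications of the claim give a $(54,H)$-rule for length $T$ with $H=O(\log\log\log T)$. Put $V_j=[j]$. Given a load $\theta$, apply the rule to the profile defined by $f(0)=1$ and $f(j) = \langle \max_{l \geq j} \theta(l)/H \rangle$ for $j \in [T]$. Property (S2) is immediate. For the chosen point $a$, the inequality $f(a)<1$ gives (S1), and the inequality $f(a-1)>0$ gives (S3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $s=54$, $m=\lfloor d/108 \rfloor$, $b=2\lfloor k/d \rfloor$, and $T=\lfloor b^{m/32} \rfloor$. Then $bm/2 \leq k$, $2sm \leq d$, and $T \leq 2^k$. The selector of Lemma~\ref{lemma:order} has $H=O(\log\log k)$, whereas $b \geq k/d \geq \log k$. So for a sufficiently large $\mu_0$ we have $10^4s^2H^2 \leq \sqrt{b}$, and Proposition~\ref{prop:hard} applies with $p \leq b^{-m/8}$. The second term of its bound vanishes, because $R>|V|$. Hence, for every algorithm with at most $T-2=(k/d)^{\Omega(d)}$ queries, there is a coloring on which it succeeds with probability at most $T^2p \leq b^{-m/16} = (k/d)^{-\Omega(d)}$.
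\end{proof}

\section{The Agreeable-Set Problem}\label{sec:agree}

In the $\Agree$ problem, we have oracle access to the monotone utility functions of $\ell$ agents on the subsets of $[m]$, where $\ell<m$. The task is to find a set of at most $\lfloor (m+\ell)/2 \rfloor$ items that no agent values less than its complement. This problem has a polynomial-time black-box reduction to the $\KneserP$ problem on $K(m,\lceil (m-\ell)/2 \rceil)$ (see~\cite{MS19} and~\cite[Section~5]{Hav22a}). Theorem~\ref{thm:algo} with $r=2$ therefore gives the following.

\begin{corollary}\label{cor:agree}
The $\Agree$ problem with $m$ items and $\ell<m$ agents can be solved deterministically in time $m^{O(1)} \cdot 2^{O(m-\ell)}$ and polynomial space. In particular, it can be solved in polynomial time when $\ell \geq m-O(\log m)$.
\end{corollary}

For comparison, the randomized algorithm of~\cite{Hav22a} runs in polynomial time for $\ell \geq m-O(\log m/\log\log m)$.

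\end{document}
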